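\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Formation and Selection of Congestion Waves in TCP Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Congestion in a ring of TCP connections travels against the flow of packets. A fluid model of this effect is known to have linear fronts, but their formation, stability and selection have not been established. We prove that every initial state converges exponentially to one of an explicit finite family of waves, all stable apart from a borderline case. In a large ring any fixed amount of randomness in the rate reduction selects the slowest speed to leading order, and we find the first correction. The stability analysis and the speed formula are extended to networks with general routes, capacities and round trip times.
\end{abstract}
\maketitle

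Data traffic shares several collective phenomena with highway traffic, among them $1/f$ noise~\cite{csabai} and the spreading of jams~\cite{nasch,fukuda}. St\'eger, Vaderna and Vattay (SVV)~\cite{svv} observed in packet level simulations that congestion on a ring of TCP connections moves upstream as a wave. They explained this by a fluid model in which a saturated link drops packets of the flow that enters there. For a linear front they expressed the slope and the speed through the number $l$ of successive losses at a site. They reported, without proof, that only the largest possible $l$ is stable, and they left other geometries open.

The underlying rule of additive increase and multiplicative decrease~\cite{chiu} is well understood on a single link, where it is described by nonnegative matrices~\cite{swl}. If the fastest flow is always the one reduced, a single link has a unique linear rate profile~\cite{altman}, which attracts all initial states~\cite{apz}. With several links the dynamics is a billiard that can be periodic or aperiodic~\cite{bh}. Results on average fairness and convergence are available for matrix models with several bottlenecks~\cite{mks}, and uniqueness of equilibrium is known for mean field models of some rings~\cite{grv}. To our knowledge, the formation, stability and selection of the SVV waves have remained unsettled.

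In this letter we settle these three questions and then go beyond the ring. First we show that $l$ can only decrease once the congestion has made one round. This gives convergence from every initial state and the complete list of waves, Eqs.~(\ref{speed}) and (\ref{L}). It also shows that the waves with small $l$ are stable, contrary to the report in Ref.~\cite{svv}. Second, we prove that noise produces a preference for large $l$, and we calculate the selected speed, Eqs.~(\ref{bounds}) and (\ref{sharp}). Third, we obtain a convergence theorem and a period formula, Eq.~(\ref{period}), for general networks, and we construct stable upstream waves in two classes of them. All results are analytical and concern the fluid model with constant round trip times.

The model has $N$ links and $N$ flows. Flow $j$ enters at link $j$, which has capacity $C_j$ and also carries a nonempty set $F_j$ of other flows. With packet size $P$ and round trip time $T_j$, the sending rate $X_j$ obeys
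\begin{eqnarray}
dX_j/dt&=&\alpha_j=P/T_j^2,\\
X_j&\mapsto&\beta_jX_j\quad\mbox{when}\quad X_j+\sum_{i\in F_j}X_i=C_j,
\end{eqnarray}
where $0<\beta_j<1$. Initially the rates are positive and no load exceeds its capacity. If several links saturate together, losses are carried out one at a time, and the link of the previous loss has priority while it is saturated. In the \emph{SVV ring} $N\ge3$, the parameters $C,\alpha,\beta$ do not depend on $j$, and link $j$ carries every flow except $j+1$ (mod $N$).

It is convenient to describe a flow by its \emph{origin} $u_j=t-X_j/\alpha_j$, which is constant between losses. Let $A_j=\sum_{i\in F_j}\alpha_i$, and let $K$ be the stochastic matrix with $K_{ji}=\alpha_i/A_j$ for $i\in F_j$ and zeros elsewhere. If no loss intervenes, link $j$ saturates at time
\begin{equation}
\theta_j=\frac{A_jp_j+\alpha_ju_j}{A_j+\alpha_j},\qquad
p_j=\frac{C_j}{A_j}+\sum_iK_{ji}u_i .
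\label{theta}
\end{equation}
At that moment $u_j<\theta_j<p_j$. The loss replaces $u_j$ by $\beta_ju_j+(1-\beta_j)\theta_j$, that is,
\begin{equation}
u_j\mapsto q_ju_j+(1-q_j)p_j,\quad
q_j=\beta_j+\frac{(1-\beta_j)\alpha_j}{A_j+\alpha_j}.
\label{update}
\end{equation}
Two properties of this rule will be used throughout. A loss multiplies $p_j-u_j$ by $q_j$ and leaves $p_j$ unchanged. Moreover, $\theta_j$ and the new $u_j$ are weighted averages of the old origins, up to additive constants.

We begin with the SVV ring. Choose the unit of time so that $\alpha=1$, and put $M=N-2$ and $q=\beta+(1-\beta)/(N-1)$. The load of link $j$ is $\sum_iX_i-X_{j+1}$, so it is the largest when $u_{j+1}$ is the largest origin. Hence flow $j$ keeps losing packets until $u_j>u_{j+1}$, and then flow $j-1$ takes over. We call such a run of losses a \emph{stage} and number the stages $n=0,1,\dots$

Let $U_n$ be the origin of the losing flow at the end of stage $n$. Its origin at the start of the stage is $U_{n-N}$, and for $n<N$ this defines $U_{-N},\dots,U_{-1}$. The flow that avoids the congested link has origin $U_{n-1}$, so the value of $p_j$ during the stage is
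\begin{equation}
V_n=\frac CM+\frac1M\sum_{i=2}^{N-1}U_{n-i}.
\label{V}
\end{equation}
We measure the starting point, the threshold and the end point of the stage from $V_n$:
\begin{equation}
r_n=V_n-U_{n-N},\;\; s_n=V_n-U_{n-1},\;\; e_n=V_n-U_n .
\end{equation}
By (\ref{theta}) the stage starts at $t_n=V_n-r_n/(N-1)$, when the losing flow has rate $Mr_n/(N-1)\le C$. At that time $U_{n-1}$ is the largest origin and $U_{n-1}<t_n<V_n$. Therefore $0<s_n\le r_n\le2C$. The number of losses $l_n\ge1$ in the stage is thus finite, and
\begin{equation}
l_n=\min\{l:\,q^lr_n<s_n\},\qquad e_n=q^{l_n}r_n .
\label{stage}
\end{equation}

The gaps $d_n=U_n-U_{n-1}$ are the differences between the rates of neighboring flows. For $n\ge0$ we have $d_n=s_n-e_n>0$, whatever the initial state. Equation (\ref{V}) gives, for $n\ge1$,
\begin{eqnarray}
\delta_n&:=&V_n-V_{n-1}=\frac1M\sum_{i=2}^{N-1}d_{n-i},\label{delta}\\
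s_n&=&e_{n-1}+\delta_n,\quad r_n=r_{n-1}+\delta_n-d_{n-N},\label{sr}\\
r_n&=&\frac CM+\frac1M\sum_{i=2}^{N-1}(i-1)\,d_{n-i}.\label{r}
\end{eqnarray}

We now show that a wave always forms. Put $\rho=q^{l_{n-1}}$, so that $e_{n-1}=\rho r_{n-1}$. Then (\ref{sr}) yields
\begin{equation}
s_n-\rho r_n=(1-\rho)\,\delta_n+\rho\, d_{n-N}.
\label{key}
\end{equation}
For $n\ge N$ all gaps on the right are positive. Thus $l_{n-1}$ losses suffice to finish stage $n$, and
\begin{equation}
l_n\le l_{n-1}\qquad(n\ge N).
\label{mono}
\end{equation}
The case $l=1$ has a counterpart on a single link, where a reduced flow that falls below all others is followed by one that does the same~\cite{apz}.

By (\ref{mono}), $l_n$ eventually takes a constant value $l$. From then on $\rho=q^l$, and (\ref{key}) becomes
\begin{equation}
d_n=\rho\,d_{n-N}+\frac{1-\rho}{M}\sum_{i=2}^{N-1}d_{n-i}.
\label{rec}
\end{equation}
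Divide the gaps into consecutive blocks of $N$. Each gap is a weighted average of the preceding block, with weight at least $\rho$ on its own position. Using this for the terms of the sum in (\ref{rec}), we see that $d_n$ gives weight at least $\rho(1-\rho)/M$ to every position in the preceding block, except possibly the position $n-1$ (mod $N$). Any two gaps in a block therefore share at least $M$ such positions, with common weight at least $\rho(1-\rho)$. The intervals spanned by successive blocks are nested, and their length shrinks at least by the factor $1-\rho(1-\rho)$ in each round. Hence $d_n$ converges exponentially to a constant $b$.

In the limit the profile is linear with slope $b$, and a stage lasts for a time $b$. Equation (\ref{r}) gives $r_n\to r=C/M+(N-1)b/2$, while $U_n-U_{n-N}=(1-\rho)r_n$ gives
\begin{equation}
Nb=(1-q^l)\,r .
\label{balance}
\end{equation}
Solving for $b$ and restoring $\alpha$, we find the speed $v=\alpha/b$ in sites per unit time:
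\begin{equation}
v=\frac{\alpha(N-2)}{C}\left[\frac{N+1}{2}+\nu\right],\quad
\nu=\frac{Nq^l}{1-q^l}.
\label{speed}
\end{equation}
Since $l$ is minimal in (\ref{stage}), the limit must satisfy
\[
g:=q^{l-1}r-(q^lr+b)\ge0 .
\]
By (\ref{balance}) this is the condition $q^{l-1}[1+(1-\beta)M]\ge1$, or
\begin{equation}
l\le L=1+\left\lfloor\frac{\ln[1+(1-\beta)(N-2)]}{\ln(1/q)}\right\rfloor .
\label{L}
\end{equation}
Conversely, for every $l\le L$ the state with constant gaps $b$ satisfies (\ref{stage}). Its rates are positive, because each flow starts its stage at the rate $Mr/(N-1)$. So all these waves exist.

Their stability follows from the averaging property. The quantity that decides whether $l'$ losses end a stage is
\[
s_n-q^{l'}r_n=\big[q^{l'}U_{n-N}+(1-q^{l'})V_n\big]-U_{n-1}.
\]
On the wave it equals $b$ for $l'=l$ and $-g$ for $l'=l-1$. Before a stage, change every origin by at most $\epsilon<\frac12\min(b,g)$. Both values then change by at most $2\epsilon$, so the stage still has $l$ losses, and the new origin changes by at most $\epsilon$. By induction this holds forever, and the trajectory converges to the same wave. We have proved the first result.

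\emph{In the SVV ring every initial state converges exponentially, up to a shift in time, to one of exactly $L$ upstream waves with linear profile. Their speeds are given by (\ref{speed}) with $l=1,\dots,L$. All are asymptotically stable, except possibly $l=L$ when the ratio of logarithms in (\ref{L}) is an integer.}

The condition $g>0$ for $l=2$ reduces to $(N-1)q>1$, which always holds. Every ring therefore has at least two stable waves. For $N=10$ and $\beta=1/2$, the values used in Ref.~\cite{svv}, there are three, with $vC/\alpha=144$, $79.7$ and $60.6$. Equation (\ref{speed}) also corrects the slope formula of that paper, which corresponds to $N-1$ in place of $N$ in (\ref{balance}). That value results if the last growth phase of a stage is continued until the same link is full again, whereas the upstream link fills first.

It remains to understand how the largest $l$ can be preferred, as it was in the simulations of SVV. We let the factor $\beta$ be drawn independently at each loss. Its law is independent of $N$, and the extreme points of its support satisfy $0<\beta_-<\beta_+<1$. The law may be arbitrarily narrow. The stages and Eqs.~(\ref{V}) and (\ref{delta})--(\ref{r}) are unchanged, while $q^l$ in (\ref{stage}) becomes a product of independent factors $q=\beta+(1-\beta)/(N-1)$. If $\E_n$ denotes expectation given the history before stage $n$, then
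\begin{equation}
\E_ne_n=s_nf_N(r_n/s_n).
\end{equation}
Here $f_N(x)$, for $x\ge1$, is the mean of the first term below $1$ in the sequence $x,\,xq_1,\,xq_1q_2,\dots$ formed with these factors.

Randomness prevents this sequence from always stopping just below its threshold. Precisely, there is a $\mu>0$ depending only on the law of $\beta$ such that
\begin{equation}
f_N(x)\le1-\mu\qquad(x\ge1,\;N\ge3).
\label{mu}
\end{equation}
To prove this, choose $\sigma>0$ so small that $\beta_-+2\sigma<\beta_+$ and $(1+\beta_+)(1+\sigma/\beta_-)\le2-\sigma$. Let $q_-,q',q'',q_+$ be the values of $q$ at $\beta_-$, $\beta_-+\sigma$, $\beta_-+2\sigma$, $\beta_+$. We have $q''-q'\ge\sigma/2$, $q'/q_-\le1+\sigma/\beta_-$ and $q_+\le(1+\beta_+)/2$. Thus both $q'/q''$ and $q_+q'/q_-$ are at most $1-\sigma/2$. The events $q\le q'$ and $q\ge q''$ have probability at least some $\kappa>0$ independent of $N$.

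Let $x'$ be the first term below $1/q_-$, so that $x'\ge1$. If $x'q''\le1$, one factor $q\le q'$ stops the sequence at a value at most $q'/q''$. Otherwise a factor $q\ge q''$ keeps it above $1$, and a further factor $q\le q'$ stops it below $q_+q'/q_-$. In either case the final term is at most $1-\sigma/2$ with probability at least $\kappa^2$. This gives (\ref{mu}) with $\mu=\sigma\kappa^2/2$.

Let a bar denote the average over stages $1,\dots,n$, and let $\bar b=t_n/n$ be the inverse of the mean speed. Below, $o(1)$ refers to $n\to\infty$ and holds almost surely. Since $d_n$, $e_n$ and $V_n-t_n$ are bounded, $\bar d$ and $\bar\delta$ both equal $\bar b+o(1)$. By (\ref{V}), $Me_n=C-\sum_{i=2}^{N-1}(U_n-U_{n-i})$. Averaging this and (\ref{sr}) gives
\begin{equation}
\bar e=\frac CM-\frac{N+1}2\,\bar b+o(1),\qquad \bar s=\bar e+\bar b+o(1).
\label{avg}
\end{equation}
The variables $e_n-\E_ne_n$ are bounded martingale differences, so their average tends to zero. Hence $\bar e\le(1-\mu)\bar s+o(1)$, or $\bar e\le\nu_0\bar b+o(1)$ with $\nu_0=(1-\mu)/\mu$. Together with (\ref{avg}) this shows that $\bar b$ is of order $C/N^2$. Write the mean speed in the form of the first equation in (\ref{speed}), which now defines $\nu$. Then $\nu=\bar e/\bar b+o(1)$, and all limit points obey
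\begin{equation}
0\le\nu\le\nu_0 ,
\label{bounds}
\end{equation}
with $\nu_0$ independent of $N$.

Among the deterministic waves, a bounded $\nu$ singles out those with $l$ close to $L$. For fixed $l$, $\nu$ grows in proportion to $N$. For $l=L$ the inequality $q^L[1+(1-\beta)M]<1$ gives $\nu<3/(1-\beta)$.

The selection can also be seen in the number of losses. The sum of $\ln(r_n/e_n)$ over the stages equals the sum of $\ln(1/q)$ over the losses, and $r_n\ge C/M$ for $n\ge N$ by (\ref{r}). Using Jensen's inequality, the law of large numbers and $q\ge\beta$, we obtain from (\ref{avg}) and (\ref{bounds})
\begin{equation}
\liminf_{n\to\infty}\bar l\;\ge\;\frac{\ln[1+(N+1)/(2\nu_0)]}{\E\ln(1/\beta)} .
\label{lbar}
\end{equation}
This has the same logarithmic growth as $L$ in (\ref{L}), with $\ln(1/\beta)$ replaced by its mean.

If the law of $\beta$ has no atoms, the limit of $\nu$ for large $N$ can be found exactly. We use the renewal theorem~\cite{feller}: for independent positive steps $\zeta$ with a common nonlattice law of finite mean, the overshoot of their sum over a distant level has the limiting density $\Pr(\zeta>z)/\E\zeta$. Let $f_\infty$ be defined like $f_N$ but with $q=\beta$. Taking $\zeta=\ln(1/\beta)$ and integrating $e^{-z}$ against this density, we get
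\begin{equation}
\lim_{x\to\infty}f_\infty(x)=m:=\frac{1-\E\beta}{\E\ln(1/\beta)}<1 .
\end{equation}

Given $\epsilon>0$, choose $x_0>1$ with $|f_\infty(x)-m|\le\epsilon/2$ for $x\ge x_0$. On $[x_0,x_0/\beta_-]$ we have $f_N\to f_\infty$ uniformly. Indeed, only a bounded number of factors is involved, $q\to\beta$ uniformly, and products of the $\beta$'s have continuous distribution functions. A sequence that starts above this interval must visit it, so its $f_N$ is an average of values on the interval. Hence $|f_N(x)-m|\le\epsilon$ for all $x\ge x_0$ when $N$ is large. If instead $r_n/s_n<x_0$ and $n\ge N$, then $s_n>C/(Mx_0)$. In both cases
\begin{equation}
|\E_ne_n-ms_n|\le\epsilon s_n+x_0Ms_n^2/C .
\label{err}
\end{equation}

To control the last term we need an upper bound on $\delta_n$. For large $n$ the sequence $V_n$ is increasing and $U_n<V_n$. With $J=\lceil N/2\rceil$, Eq.~(\ref{V}) therefore gives
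\[
C=\sum_{i=2}^{N-1}(V_n-U_{n-i})\ge\lfloor N/2\rfloor\,(V_n-V_{n-J}).
\]
Applying this twice, we get $V_n-V_{n-N}\le6C/N$, and so
\[
r_n=e_{n-N}+V_n-V_{n-N}\le q_+r_{n-N}+6C/N .
\]
Eventually, then, $r_n=O(C/N)$ and $\delta_n\le r_n/M=O(C/N^2)$, with constants depending only on the law of $\beta$.

Since $e_n<s_n$, Eq.~(\ref{mu}) gives $\E_ne_n^2\le(1-\mu)s_n^2$, and hence $\overline{e^2}\le(1-\mu)\overline{s^2}+o(1)$. The triangle inequality for root mean squares, applied to $s_n=e_{n-1}+\delta_n$, now yields $\limsup\overline{s^2}=O(C^2/N^4)$. We average (\ref{err}) and divide by $\bar b$. Every limit point of $\nu$ then satisfies
\[
|\nu-m(\nu+1)|\le\epsilon(\nu_0+1)+O(x_0/N).
\]
As $\epsilon$ was arbitrary, this completes the proof of the second result.

\emph{With random $\beta$, the bounds (\ref{bounds}) and (\ref{lbar}) hold almost surely for every $N\ge3$ and every initial state. In particular, every limit point of the mean speed is $v=(\alpha N^2/2C)[1+O(1/N)]$, whatever the law of $\beta$. If that law has no atoms, then}
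\begin{equation}
v=\frac{\alpha(N-2)}{C}\left[\frac{N+1}2+\frac{m}{1-m}+\eta\right],
\label{sharp}
\end{equation}
\emph{where $|\eta|$ is bounded by a deterministic quantity that tends to zero as $N\to\infty$.}

For a narrow law around $\beta=1/2$ the constant $m/(1-m)$ is close to $1/(2\ln2-1)\approx2.59$. Without noise the stable wave $l=1$ is asymptotically three times faster than (\ref{sharp}). Weak noise thus has a large effect in a sufficiently large ring.

We now allow arbitrary $F_j$, $C_j$, $\alpha_j$ and nonrandom $\beta_j$, and assume only that $K$ is irreducible. Links $i$ and $j$ \emph{interact} if $i\in F_j$ or $j\in F_i$. We say that a trajectory has \emph{margin} $\gamma>0$ if three conditions hold at every instant $t$ at which losses occur. No two saturated links interact; all other links have $\theta_j\ge t+\gamma$ just before the losses; and all links have $\theta_j\ge t+\gamma$ just after them. A periodic trajectory with finitely many losses per period has a positive margin whenever interacting links never saturate together.

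Because of (\ref{update}), we can use an argument familiar from piecewise contractions~\cite{cgmu} and inhibitory neural networks~\cite{jmt}. Change the origins by at most $\epsilon<\gamma/2$ before a loss instant $t$. Each $\theta_j$ changes by at most $\epsilon$. The links that were saturated at $t$ now lose once each within $\epsilon$ of $t$, without affecting one another. No other loss can occur before $t+\gamma-\epsilon$, since losses never decrease any $\theta_j$. Afterwards the origins again differ by at most $\epsilon$. The two trajectories therefore pass through the same sequence of sets of losing links.

The rates are bounded, so a trajectory with margin $\gamma$ has two loss instants at which the vectors $(u_j-t)$ differ by less than $\gamma/2$ in every component. Comparing the trajectory with its own time shift shows that its sequence of sets is eventually periodic. Every flow occurs in the period, for otherwise its rate would be unbounded. One period acts as $u\mapsto Ru+c$, where $R$ is a product of the stochastic matrices in (\ref{update}). These have positive diagonals, so $R_{jj}>0$, and $R_{ji}>0$ whenever $K_{ji}>0$. Thus $R$ is primitive.

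By the Perron--Frobenius theorem the iterates converge exponentially, modulo a common shift of the origins, to the unique solution of
\[
Ru+c=u+\Pi\,(1,\dots,1).
\]
The limit inherits the margin and is a trajectory with period $\Pi$. It depends continuously on $R$ and $c$, so the strict ordering of its interacting losses survives small changes of the parameters.

The period can be calculated without solving for the trajectory. Call a periodic trajectory a \emph{wave} if flow $j$ has one burst of $l_j$ losses per period and the bursts of interacting links occupy disjoint time intervals. Let the burst of $j$ start at $\tau_j\in[0,\Pi)$ with rate $\alpha_jy_j$, and let the next burst of $i\in F_j$ start at $\tau_j+\phi_{ji}\Pi$. During the burst of $j$ we have $u_i=\tau_j+\phi_{ji}\Pi-y_i$, while $u_j$ starts from $\tau_j-y_j$ and advances by $\Pi$. By (\ref{update}),
\[
\frac{\Pi}{1-q_j^{l_j}}=\frac{C_j}{A_j}+\Pi\phi_j+y_j-\sum_iK_{ji}y_i ,
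\]
where $\phi_j=\sum_iK_{ji}\phi_{ji}$. Let $\pi$ be the probability vector with $\pi K=\pi$, and write $\langle a\rangle=\sum_j\pi_ja_j$. The unknown $y_j$ cancel in this average, which leaves
\begin{equation}
\frac1\Pi=\frac{\langle(1-q^l)^{-1}\rangle-\langle\phi\rangle}{\langle C/A\rangle},\qquad
\langle\phi\rangle=\sum_{\tau_i<\tau_j}\pi_jK_{ji}.
\label{period}
\end{equation}
The second equality holds because $\phi_{ji}$ equals $(\tau_i-\tau_j)/\Pi$, increased by one if $\tau_i<\tau_j$, and the $\tau$'s cancel in the same way. This gives the third result.

\emph{In any network with irreducible $K$, a trajectory with positive margin converges exponentially to a periodic one. A periodic trajectory with positive margin is asymptotically stable up to a shift in time and persists under small changes of the parameters. The period of a wave is determined through (\ref{period}) by the order of its bursts and the numbers $l_j$.}

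As a first application, take a homogeneous ring in which every flow crosses $h$ links, $2\le h\le N-1$. Now $F_j=\{j-1,\dots,j-h+1\}$ and $q=\beta+(1-\beta)/h$. \emph{For all positive integers $k,l$ with}
\begin{equation}
\frac{1-q^{l-1}}{1-q^l}<\frac{kh}{N}<1
\label{cond}
\end{equation}
\emph{there is a stable upstream wave with $k$ fronts, $l$ losses per burst and speed}
\begin{equation}
v=\frac{\alpha(h-1)}{C}\left[\frac{N}{k(1-q^l)}-\frac h2\right].
\label{disp}
\end{equation}
For $h=N-1$ and $k=1$ this is (\ref{speed}).

To construct the wave, set $\alpha=1$, $b=1/v$, $\Pi=Nb/k$ and $r=\Pi/(1-q^l)$. Let flow $j$ start its bursts at times $-jb$ (mod $\Pi$) with rate $(h-1)r/h$, and let its losses follow at delays $(1-q^a)r/h$, $a=0,\dots,l-1$. These losses remove the amounts $(1-q)q^ar$, whose sum is $\Pi$, so the rates are periodic. Within a burst, each loss is exactly made up by the growth of $h$ flows before the next one. Condition (\ref{cond}) says that a burst is shorter than $b$ and that $hb<\Pi$. The bursts of $j,j-1,\dots,j-h+1$ therefore follow one another within a period without overlap.

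When the burst of $j$ starts, the load of link $j$ is $(h-1)(r-hb/2)$, which equals $C$ by (\ref{disp}). Just before any loss of flow $j-i$, $0\le i<h$, this load is then $C-i(\Pi-hb)$. Link $j$ thus saturates at its own losses and at no other time. The construction is a trajectory with positive margin, and it is stable.

As a second application, take a network that winds around a cylinder of circumference $\Lambda$, with any branching and any $\alpha_j,\beta_j$. Link $j$ has position $z_j$ (mod $\Lambda$), and a flow $i\in F_j$ has advanced by $D_{ji}\equiv z_j-z_i$ when it gets there. Assume that $K$ is irreducible and that the routes are short:
\[
0<D_{ji}<\Lambda\alpha_j/(A_j+\alpha_j).
\]
Fix $\Pi>0$. Let flow $j$ lose once per period, at times $-z_j\Pi/\Lambda$ (mod $\Pi$) and at rate $\alpha_j\Pi/(1-\beta_j)$, and take $C_j$ to be the load of link $j$ at that moment.

After this loss the link needs a time $\Pi\alpha_j/(A_j+\alpha_j)$ to fill again. All its other flows are reduced earlier, at delays $\Pi D_{ji}/\Lambda$. The load then rises linearly and reaches $C_j$ only at the end of the period. This is a wave with positive margin and with $\phi_{ji}=D_{ji}/\Lambda$. By the third result, \emph{for an open set of capacities the network carries a stable upstream wave with speed}
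\begin{equation}
v=\frac\Lambda\Pi=\frac{\Lambda\langle(1-q)^{-1}\rangle-\langle D\rangle}{\langle C/A\rangle},
\end{equation}
where $D_j=\sum_iK_{ji}D_{ji}$.

In summary, congestion waves form from every initial state of the SVV ring, because the number of losses per site cannot grow after one round and the rate differences obey an averaging rule. The model has of order $\ln N$ stable waves. Random rate reductions remove the dependence of the speed on the initial state in large rings and select $v\simeq PN^2/(2CT^2)$. The same averaging rule gives stable waves and their speeds in other geometries. Our classification is complete only for the SVV ring. In general networks, trajectories without a positive margin remain to be understood, as do the effects of queueing delay and of losses suffered by flows in transit.

\end{document}
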